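\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}

\DeclareMathOperator{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Out}{\mathrm{Out}}
\DeclareMathOperator{\Ker}{\mathrm{Ker}}
\DeclareMathOperator{\rk}{\mathrm{rk}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\bP}{\overline{P}}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Groups generated by boundedly many twists]{Groups generated by a bounded number of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Dehn twists generate one of finitely many groups, whatever the surface is. We study what remains of this finiteness for $k$ twists. We prove that every abelian subgroup of a group generated by $k$ Dehn twists has rank at most $3k$, independently of the surface and of the curves. The same bound holds for the group of all mapping classes that act trivially on a quotient of the surface group by $k$ relations, and in this generality the rank $3k-1$ occurs. It follows that, for fixed $k$, the subgroups that contain no nonabelian free group fall into finitely many isomorphism classes. The groups themselves do not: five twists on one surface generate infinitely many pairwise nonisomorphic groups, and four twists can generate a group that is not finitely presented.
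\end{abstract}

\maketitle

\section{Introduction}

Groups generated by finitely many Dehn twists occur as monodromy groups of Lefschetz fibrations and of plane curve singularities, and the mapping class group of a closed surface is one of them. For two twists there is a complete description, due to Ishida \cite{Ish} and Hamidi-Tehrani \cite{HT}: the group is $\ZZ$, $\ZZ^2$, the braid group on three strands, $\mathrm{SL}_2(\ZZ)$ or the free group $F_2$. This list is finite and serves all surfaces at once. The problem of describing the groups generated by more twists is recorded as open, already for three twists, in \cite[Section 3.5]{FM}.

The known results on this problem restrict the curves, the exponents or the surface. Conditions on the curves under which the twists generate a free group or a free product were found in \cite{Hum,HT}. Suitable powers of twists generate right-angled Artin groups by \cite{CP,Kob}. The case of the torus was studied in \cite{Kol}. The general results on subgroups of mapping class groups, on the other hand, involve constants that grow with the genus. For a closed surface of genus $g\ge 2$, the rank of an abelian subgroup is at most $3g-3$ by \cite{BLM}, and at most $2g-3$ inside the Torelli group by \cite{Vau}.

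In this paper we fix only the number $k$ of twists and ask which finiteness statements survive. Our main result is that a group generated by $k$ Dehn twists does not contain $\ZZ^{3k+1}$. As far as we know, no bound independent of the surface was known for general $k$. Note that two curves already can fill a surface of any genus, and that the group can act trivially on homology. We deduce that the subgroups without $F_2$ of all groups generated by $k$ twists form finitely many isomorphism classes.

The proof counts cocycles. The group generated by the twists acts trivially on the quotient of the surface group obtained by killing the $k$ curves. The cocycles that come from this quotient have codimension at most $k$ among all cocycles of the surface group, and we show that an abelian group of rank $r$ forces this codimension to be at least $r/3$. The coefficients are the skew fields attached to the torsion-free derived series of Harvey \cite{Har,CH}. Ranks over such skew fields are a standard tool in knot theory since \cite{COT}. At one point we also need two theorems on $L^2$-Betti numbers \cite{Luck,Sch}.

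We then show that no finite list of the groups themselves exists for $k\ge 5$, and that finite presentability fails for $k\ge 4$. These examples are elementary and come from the Birman exact sequence. The existence of finitely generated subgroups of the braid group on four strands that are not finitely presented is known (see \cite{Gor}, and \cite{KMM} for finite generation of kernels of characters of pure braid groups). What matters here is that four twists suffice. We do not decide whether the number of isomorphism classes is finite for $k=3$ or $k=4$.

\section{Dehn twists and quotients of surface groups}

All surfaces are oriented and of finite type, and they may have boundary and punctures. For a connected surface $S$, we denote by $\Mod(S)$ its mapping class group, the boundary being fixed pointwise, and by $T_c$ the Dehn twist about a simple closed curve $c$. A {\it multicurve} is a possibly empty set of disjoint, pairwise nonisotopic essential simple closed curves. Its {\it pieces} are the components of the surface cut along it.

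\begin{Def}{\rm For $k\ge 1$, we denote by $\sD_k$ the class of all subgroups of the groups $\Mod(S)$, with $S$ arbitrary, that are generated by at most $k$ Dehn twists.}
\end{Def}

Let us recall the facts about mapping class groups that we need.

\begin{itemize}
\item[(M1)] If $\Sigma\subset S$ is a compact connected subsurface and no component of $\partial\Sigma$ bounds a disc in $S$, then the kernel of $\Mod(\Sigma)\rightarrow\Mod(S)$ consists of products of powers of twists about the components of $\partial\Sigma$. It is trivial if all the components of the complement of $\Sigma$ have negative Euler characteristic \cite[Theorem 3.18]{FM}.
\item[(M2)] A subgroup of $\Mod(S)$ that does not contain $F_2$ is finitely generated and virtually abelian \cite{BLM,McC,Iv}.
\item[(M3)] Let $S$ be closed of genus at least two. Every abelian subgroup of $\Mod(S)$ has a finite index subgroup $A$ for which there is a multicurve $\sigma$ with the following properties \cite{BLM,Iv}. The group $A$ preserves each curve and each piece of $\sigma$. Its image in the mapping class group of the interior of a piece is either trivial or an infinite cyclic group generated by a pseudo-Anosov class. In the second case we call the piece {\it active}. The subgroup $A_0$ of elements that are trivial on all pieces lies in the free abelian group $\ZZ^\sigma$ generated by the twists about the curves of $\sigma$.
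\end{itemize}

\begin{Def}{\rm Let $S$ be closed and let $q:\pi_1(S)\rightarrow Q$ be an epimorphism. We denote by $\Mod(S,q)$ the subgroup of $\Mod(S)$ formed by the classes $\phi$ such that $q\phi_*$ and $q$ differ by an inner automorphism of $Q$.}
\end{Def}

The twist $T_c$ changes a loop by inserting a copy of $c^{\pm1}$ at each point where the loop crosses $c$. Hence
\begin{equation}\label{twistin}
T_c\in\Mod(S,q)\quad\mbox{whenever}\quad q(c)=1.
\end{equation}

We can now state our results.

\begin{theorem}\label{main}
Let $k\ge 1$.
\begin{enumerate}
\item\label{rank} Every abelian subgroup of a group from $\sD_k$ has rank at most $3k$.
\item\label{small} The subgroups of groups from $\sD_k$ that do not contain $F_2$ form finitely many isomorphism classes.
\end{enumerate}
Suppose further that the surface $S$ contains a sphere with five holes none of whose boundary components bounds a disc in $S$. For example, $S$ can be closed of genus at least three, or a disc with at least four punctures.
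\begin{enumerate}
\setcounter{enumi}{2}
\item\label{five} The subgroups of $\Mod(S)$ generated by five Dehn twists form infinitely many isomorphism classes.
\item\label{four} There are four Dehn twists in $\Mod(S)$ generating a group $H$ with $\dim H_2(H;\QQ)=\infty$. In particular, $H$ is not finitely presented.
\end{enumerate}
\end{theorem}

The first item will be deduced from the next theorem, in which the relations do not have to be represented by simple curves.

\begin{theorem}\label{general}
Let $S$ be a closed surface of genus at least two and let $q:\pi_1(S)\rightarrow Q$ be an epimorphism whose kernel is the normal closure of $k\ge1$ elements. Then every abelian subgroup of $\Mod(S,q)$ has rank at most $3k$.
\end{theorem}

\section{Cocycles with values in skew fields}

In this section $S$, $q$, $Q$ and $k$ are as in Theorem \ref{general}.

Suppose that a group has a finite normal series with torsion-free abelian factors. Then its rational group ring is an Ore domain (see \cite[Section 2]{COT}), and so it has a skew field of fractions. We define normal subgroups $Q^{(n)}$ of $Q$ such that the quotients $Q_n=Q/Q^{(n)}$ are groups of this kind, starting with $Q^{(0)}=Q$. Let $D_n$ be the skew field of fractions of $\QQ Q_n$. The group $Q$ acts on $D_n$ by left multiplication, and a {\it cocycle} is a map $z:Q\rightarrow D_n$ with $z(xy)=z(x)+xz(y)$. We set
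$$
Q^{(n+1)}=\{x\in Q^{(n)}\mid z(x)=0\mbox{ for every cocycle }z:Q\rightarrow D_n\}.
$$
Every cocycle is additive on $Q^{(n)}$ and satisfies $z(yxy^{-1})=yz(x)$ for $x\in Q^{(n)}$ and $y\in Q$. Therefore $Q^{(n+1)}$ is normal in $Q$ and $Q^{(n)}/Q^{(n+1)}$ is torsion-free abelian, so that the construction can be continued. This is the series of \cite{Har,CH}, written in terms of cocycles.

Put $\bQ=Q/\bigcap_nQ^{(n)}$ and let $\bar q:\pi_1(S)\rightarrow\bQ$ be the induced map. Any finite subset of $\bQ$ maps injectively to $Q_n$ for large $n$. In particular, $\bQ$ is torsion-free. By construction, every cocycle $Q\rightarrow D_n$ factors through $Q_{n+1}$, and hence through $\bQ$. Cohomology groups with coefficients in $D_n$ are right $D_n$-spaces, and dimensions in this section and the next one are taken over $D_n$.

\begin{Def}{\rm Given a finitely generated group $H$ with a homomorphism to $\bQ$, we denote by $d_n(H)$ the dimension of the cokernel of the restriction map
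$$H^1(\bQ;D_n)\rightarrow H^1(H;D_n).$$
For a finite connected complex $Z$ with a map to $K(\bQ,1)$, we set $d_n(Z)=d_n(\pi_1(Z))$.}
\end{Def}

Conjugating the homomorphism does not change this number. Since all coboundaries on $H$ come from $\bQ$, the number $d_n(H)$ is also the codimension of the space of cocycles coming from $\bQ$ in the space of all cocycles on $H$. We fix a map $S\rightarrow K(\bQ,1)$ that induces $\bar q$.

\begin{lemma}\label{budget}
One has $d_n(S)\le k$ for all $n$.
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_k$ normally generate $\Ker q$. A cocycle $z:\pi_1(S)\rightarrow D_n$ satisfying the $k$ linear equations $z(w_j)=0$ vanishes on $\Ker q$. So it comes from $Q$, and hence from $\bQ$.
\end{proof}

The next two lemmas give lower bounds for $d_n$. The first will be applied next to a twisted curve, and the second to an active piece.

\begin{lemma}\label{central}
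Suppose that the image of $f:H\rightarrow\bQ$ commutes with some element $g\not=1$ of $\bQ$. Then $d_n(H)=\dim H^1(H;D_n)$ for large $n$.
\end{lemma}
\begin{proof}
For large $n$, the element $g-1$ is invertible in $D_n$. If $z$ is a cocycle on $\bQ$ and $h\in f(H)$, then $z(gh)=z(hg)$ gives $(g-1)z(h)=(h-1)z(g)$. As $h$ commutes with $(g-1)^{-1}$, we get $z(h)=(h-1)v$, where $v=(g-1)^{-1}z(g)$ does not depend on $h$. Thus the restriction map is zero.
\end{proof}

For the second lemma we need the following known facts. Let $Z$ be a finite connected complex and let $\pi_1(Z)\rightarrow\bQ$ be injective. Then
\begin{equation}\label{approx}
\lim_{n\to\infty}\dim H^1(Z;D_n)=b_1^{(2)}(\widetilde Z),
\end{equation}
where the right side is the first $L^2$-Betti number of the universal cover. Indeed, $\dim H^1(Z;D_n)$ is the first $L^2$-Betti number of the $Q_n$-cover of $Z$ (see \cite[Section 5]{COT}). The groups $Q_n$ are amenable, and they are the quotients of $\bQ$ by a descending chain with trivial intersection. By the approximation theorem (\cite{Sch}, \cite[Theorem 13.3]{Luck}), these numbers converge to the first $L^2$-Betti number of the $\bQ$-cover. The latter equals $b_1^{(2)}(\widetilde Z)$, because induction along an injective homomorphism preserves $L^2$-Betti numbers. We also use L\"uck's theorem that $b_1^{(2)}(\widetilde Z)=0$ if $Z$ is the mapping torus of a self-map of a finite connected complex \cite[Theorem 1.39]{Luck}.

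\begin{lemma}\label{auto}
Let $F$ be a free group of finite rank at least two, and let $\theta$ be an automorphism of $F$ of infinite order in $\Out(F)$. Let $f:F\rightarrow\bQ$ be a homomorphism such that $f\theta$ is conjugate to $f$. Then $d_n(F)\ge 1$ for large $n$.
\end{lemma}
\begin{proof}
Assume first that $N=\Ker f$ is nontrivial. Since $N$ is free, there is $w\in N\setminus[N,N]$. An element of $N$ lies in $[N,N]$ if and only if all its Fox derivatives vanish in $\ZZ[F/N]$ (see \cite{Fox}). So some derivative $\partial w/\partial x$, with $x$ a free generator of $F$, is nonzero in $\ZZ[F/N]\subset\ZZ\bQ$. It stays nonzero in $\ZZ Q_n$ for large $n$. Then $\partial/\partial x$ defines a cocycle $F\rightarrow D_n$ that does not vanish on $w$, and hence does not come from $\bQ$.

Assume now that $f$ is injective. By hypothesis, $f$ extends to a homomorphism from $M=F\rtimes_\theta\ZZ$ to $\bQ$. The kernel of this extension is a normal subgroup that meets $F$ trivially, and so it centralizes $F$. The centralizer of $F$ in $M$ is trivial, because $F$ has trivial center and no nonzero power of $\theta$ is inner. Thus $M$ embeds in $\bQ$. Since $M$ is the fundamental group of the mapping torus of a self-map of a finite graph, the integers $\dim H^1(M;D_n)$ tend to zero by \eqref{approx}. So they vanish for large $n$. The restriction from $\bQ$ to $F$ factors through $H^1(M;D_n)$, and therefore $d_n(F)=\dim H^1(F;D_n)\ge -\chi(F)\ge1$ for large $n$.
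\end{proof}

It remains to account for the curves that die in $\bQ$. Let $\sigma_0$ be a multicurve consisting of $e\ge 0$ such curves. We cut $S$ along $\sigma_0$ and glue a disc to each of the $2e$ boundary circles. These discs will be called {\it caps}. Let $S_1,\dots,S_l$ be the resulting closed connected surfaces. The map to $K(\bQ,1)$ extends over the caps. We call $S_i$ {\it trivial} if $\pi_1(S_i)$ has trivial image in $\bQ$, and we denote by $s$ the number of trivial surfaces.

\begin{lemma}\label{pinch}
For large $n$, one has $e-s+\sum\limits_{i=1}^ld_n(S_i)\le k$.
\end{lemma}
\begin{proof}
For each curve of $\sigma_0$, glue a solid cylinder $D^2\times[0,1]$ to $S$ by identifying $\partial D^2\times[0,1]$ with an annular neighborhood of this curve. Denote the result by $X$ and extend the map $S\rightarrow K(\bQ,1)$ to $X$. The space $X$ deformation retracts onto the disjoint union of the surfaces $S_i$ with $e$ arcs attached. Consequently, the map
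$$H^j(X;D_n)\rightarrow\bigoplus_{i=1}^lH^j(S_i;D_n)$$
is surjective for $j=1$ and bijective for $j=2$. The surjectivity gives $d_n(X)\ge\sum_id_n(S_i)$. By Poincar\'e duality, $H^2(S_i;D_n)$ has dimension one if $\pi_1(S_i)$ has trivial image in $Q_n$, and is zero otherwise. So $\dim H^2(X;D_n)=s$ for large $n$.

Since $\pi_1(S)\rightarrow\pi_1(X)$ is onto, the restriction from $X$ to $S$ is bijective on $H^0$ and injective on $H^1$. Using $\chi(X)=\chi(S)+e$, we get
\begin{multline*}
d_n(S)-d_n(X)=\dim H^1(S;D_n)-\dim H^1(X;D_n)\\
=e+\dim H^2(S;D_n)-\dim H^2(X;D_n)\ge e-s.
\end{multline*}
The assertion now follows from Lemma \ref{budget}.
\end{proof}

\section{Abelian subgroups}

In this section we prove Theorem \ref{general} and the first two items of Theorem \ref{main}. We keep the notation of the previous section.

Let $A\subset\Mod(S,q)$ be an abelian group with a nonempty multicurve $\sigma$ and a subgroup $A_0\subset\ZZ^\sigma$ as in (M3). Let $\sigma_0$ be the set of curves of $\sigma$ that die in $\bQ$, and form the surfaces $S_i$ as above. The remaining curves of $\sigma$ and all the pieces of $\sigma$ are distributed among these surfaces. We use the following notation:
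\begin{itemize}
\item $g_i$ is the genus of $S_i$ and $m_i$ is the number of caps in $S_i$;
\item $\sigma_i$ is the set of curves of $\sigma\setminus\sigma_0$ lying in $S_i$;
\item $p_i$ is the number of active pieces lying in $S_i$;
\item $r_i$ is the rank of the projection of $A_0$ to $\ZZ^{\sigma_i}$.
\end{itemize}
By (M3), we have
\begin{equation}\label{split}
\rk A\le e+\sum_{i=1}^l(p_i+r_i).
\end{equation}
Each active piece contains an essential curve that is not parallel to its boundary. Adding one such curve from each active piece to $\sigma_i$, we get part of a pants decomposition of $S_i$ with the caps removed. Hence
\begin{equation}\label{crude}
p_i+r_i\le p_i+|\sigma_i|\le 3g_i-3+m_i.
\end{equation}

\begin{lemma}\label{triv}
If $S_i$ is trivial, then $p_i+r_i\le m_i+3d_n(S_i)-3$ for all $n$.
\end{lemma}
\begin{proof}
In this case $H^1(S_i;D_n)=D_n^{2g_i}$, and every cocycle on $\bQ$ restricts to zero. So $d_n(S_i)=2g_i$, and the assertion follows from \eqref{crude}.
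\end{proof}

For a nontrivial surface $S_i$, the genus is not bounded in terms of $k$, and \eqref{crude} has to be replaced by the following estimate.

\begin{lemma}\label{nontriv}
If $S_i$ is not trivial, then $p_i+r_i\le m_i+3d_n(S_i)$ for large $n$.
\end{lemma}
\begin{proof}
We have $g_i\ge1$, and for $g_i=1$ the assertion follows from \eqref{crude}. If $\sigma_i$ is empty, then $p_i+r_i\le1$, while $m_i\ge1$ because $\sigma$ is not empty. So we may assume that $g_i\ge2$ and $\sigma_i\not=\varnothing$.

For a piece $P\subset S_i$, let $m(P)$ be the number of caps attached to $P$, and let $\bP$ be the union of $P$ with these caps. Put $a(P)=1$ if $P$ is active and $a(P)=0$ otherwise. The surfaces $\bP$ are the components of $S_i$ cut along $\sigma_i$. Each of them has nonempty boundary. None of them is a disc, because the curves of $\sigma_i$ are nontrivial in $\bQ$. We call $P$ {\it thin} if $\bP$ is an annulus, and {\it thick} if $\chi(\bP)<0$.

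For large $n$, every $\gamma\in\sigma_i$ is nontrivial in $Q_n$, so that $H^*(\gamma;D_n)=0$. It follows that $\dim H^1(\bP;D_n)=|\chi(\bP)|$, and the Mayer--Vietoris sequence gives $H^1(S_i;D_n)=\bigoplus_PH^1(\bP;D_n)$. Hence
\begin{equation}\label{super}
\sum_{P\subset S_i}d_n(\bP)\le d_n(S_i).
\end{equation}

The thin pieces join the curves of $\sigma_i$ into maximal {\it chains} of curves that are parallel in $S_i$. No chain closes up, since $S_i$ is not a torus. Thus a chain with $t\ge0$ thin pieces has $t+1$ curves, and there is a thick piece at each of its two ends. These two thick pieces may coincide. We call a chain {\it twisted} if, for some $\psi\in A_0$, the sum of the exponents of $\psi$ over the curves of this chain is nonzero. A chain that is not twisted imposes a linear equation on $A_0$, and different chains involve different coordinates. So
\begin{equation}\label{chains}
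r_i\le\#\{\mbox{thin pieces}\}+\#\{\mbox{twisted chains}\}.
\end{equation}

Let us show that, for large $n$, one of the two ends $P$ of a twisted chain satisfies
\begin{equation}\label{full}
d_n(\bP)=|\chi(\bP)|.
\end{equation}
Let $P$ and $P'$ be the ends, and let $\psi\in A_0$ have exponent sum $N\not=0$ on the chain. We represent $\psi$ by a homeomorphism supported in narrow annuli around the curves of $\sigma$, and we place the base point in $P$ outside these annuli. Choose a path $\lambda$ from the base point to $P'$ that crosses each curve of the chain once and crosses no other curve of $\sigma$. Then $\psi_*$ is the identity on $\pi_1(P)$. On $\lambda\pi_1(P')\lambda^{-1}$ it is the conjugation by the loop $\psi(\lambda)\lambda^{-1}$. In $S_i$ this loop is homotopic to $\gamma^N$, where $\gamma$ is a suitably based and oriented curve of the chain. Hence its image $h$ in $\bQ$ is nontrivial, since $\bQ$ is torsion-free. As $\psi\in\Mod(S,q)$, there is $g\in\bQ$ such that $\bar q\psi_*(x)=g\bar q(x)g^{-1}$ for all $x$. It follows that $g$ commutes with the image of $\pi_1(P)$, and $h^{-1}g$ commutes with the image of $\lambda\pi_1(P')\lambda^{-1}$. One of the elements $g$ and $h^{-1}g$ is nontrivial. Attaching caps does not change these images, and so Lemma \ref{central} gives \eqref{full} for $P$ or for $P'$.

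We assign each twisted chain to one end that satisfies \eqref{full}. Let $t(P)$ be the number of chains assigned to a thick piece $P$. We claim that, for large $n$,
\begin{equation}\label{thick}
a(P)+t(P)\le m(P)+3d_n(\bP).
\end{equation}

Suppose first that $t(P)=0$. Only the case of an active piece with $m(P)=0$ needs an argument. Then $\bP=P$, and some $\phi\in A$ is pseudo-Anosov on $P$. It induces an automorphism $\theta$ of the free group $\pi_1(P)$ that has infinite order in $\Out(\pi_1(P))$. Since $\phi\in\Mod(S,q)$, the homomorphism $f:\pi_1(P)\rightarrow\bQ$ is conjugate to $f\theta$. So $d_n(\bP)\ge1$ by Lemma \ref{auto}.

Suppose now that $t(P)>0$, so that \eqref{full} holds. Let $b$ be the number of boundary circles of $\bP$. Then $t(P)\le b\le|\chi(\bP)|+2$. If $|\chi(\bP)|\ge2$ or $\bP$ is a torus with one hole, then $1+b\le3|\chi(\bP)|$, and \eqref{thick} follows. Otherwise $\bP$ is a pair of pants and $t(P)\le3=3d_n(\bP)$. In this case $a(P)\le m(P)$, because a pair of pants cannot be an active piece. This proves \eqref{thick}.

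Finally, a thin piece is a sphere with $m(P)+2$ holes. So $m(P)\ge1$, and $m(P)\ge2$ if $P$ is active. In other words, $a(P)+1\le m(P)$. Combining this with \eqref{chains}, \eqref{thick} and \eqref{super}, we obtain
$$
p_i+r_i\le\sum_{P\ \mathrm{thin}}\big(a(P)+1\big)+\sum_{P\ \mathrm{thick}}\big(a(P)+t(P)\big)\le m_i+3d_n(S_i).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Passing to a subgroup of finite index does not change the rank, so we may assume that the abelian group $A\subset\Mod(S,q)$ is as in (M3). If $\sigma$ is empty, then $\rk A\le1$. Otherwise take $n$ so large that Lemma \ref{pinch} holds and Lemma \ref{nontriv} holds for all nontrivial $S_i$. Since $\sum_im_i=2e$, inequality \eqref{split} and Lemmas \ref{triv}, \ref{nontriv} and \ref{pinch} give
$$
\rk A\le e+2e+3\sum_{i=1}^ld_n(S_i)-3s=3\Big(e-s+\sum_{i=1}^ld_n(S_i)\Big)\le3k.
$$
\end{proof}

From now on $S$ is again an arbitrary connected surface.

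\begin{proof}[Proof of item \eqref{rank} of Theorem \ref{main}]
Let $G=\langle T_{c_1},\dots,T_{c_k}\rangle\subset\Mod(S)$. If $S$ is the sphere or the torus, then its abelian subgroups have rank at most one. If $S$ is closed of genus at least two, let $q$ be the quotient map by the normal closure of $c_1,\dots,c_k$. Then $G\subset\Mod(S,q)$ by \eqref{twistin}, and Theorem \ref{general} applies.

In the remaining cases, replace each puncture of $S$ by a boundary circle. We get a compact surface $\Sigma$ with nonempty boundary. Let $\widetilde G\subset\Mod(\Sigma)$ be generated by the twists about the same curves. The natural epimorphism $\widetilde G\rightarrow G$ has central kernel, since this kernel consists of products of boundary twists. Glue a surface of genus two with one hole to each boundary circle of $\Sigma$. By (M1), $\widetilde G$ is isomorphic to a group generated by $k$ twists on the resulting closed surface. If $\ZZ^r\subset G$, then its preimage in $\widetilde G$ is nilpotent, and hence virtually abelian by (M2). An abelian subgroup of finite index in this preimage has rank at least $r$. So $r\le3k$ by the closed case.
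\end{proof}

To prove the second item, we also have to control torsion. Ordinary homology is enough for this.

\begin{lemma}\label{finite}
A finite subgroup of a group from $\sD_k$ has order at most $84k$.
\end{lemma}
\begin{proof}
Let $K\not=1$ be a finite subgroup of $\langle T_{c_1},\dots,T_{c_k}\rangle\subset\Mod(S)$. Its elements fix all the punctures. The group of such mapping classes is torsion-free if $S$ has boundary or has genus zero, so neither is the case. By the Nielsen realization theorem (see \cite[Chapter 7]{FM}), $K$ acts effectively on the closed surface $\widehat S$ obtained by filling in the punctures. Let $g$ be the genus of $\widehat S$. If $g=1$, then this action can be chosen to have a fixed point, and $|K|\le6$.

Let $g\ge2$ and let $g'$ be the genus of $\widehat S/K$. The twists fix every class in $H_1(\widehat S;\QQ)$ that is orthogonal to $c_1,\dots,c_k$. So $2g'=\dim H_1(\widehat S;\QQ)^K\ge2g-k$. The Riemann--Hurwitz formula gives $2g'\le g+1$. Thus $g\le k+1$, and $|K|\le84(g-1)\le84k$ by the Hurwitz bound.
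\end{proof}

\begin{proof}[Proof of item \eqref{small} of Theorem \ref{main}]
Let $H$ be a subgroup of a group from $\sD_k$ that does not contain $F_2$. By (M2), it is finitely generated and virtually abelian. Such a group has a maximal finite normal subgroup $K$, and $H/K$ is crystallographic. By Lemma \ref{finite} and item \eqref{rank}, the order of $K$ is at most $84k$ and the dimension of $H/K$ is at most $3k$. By Bieberbach's theorem, this leaves finitely many possibilities for $K$ and $H/K$. Fix a finite presentation of $H/K$ and lift its generators to $H$. Then $H$ is determined by the automorphisms of $K$ induced by these lifts and by the values of the relators in $K$. There are finitely many choices of these data.
\end{proof}

\section{Twists on a sphere with five holes}

In this section we prove the last two items of Theorem \ref{main}.

Let $\Pi$ be the group of mapping classes of the sphere with five punctures that fix each puncture. We regard one puncture as a base point, and we denote by $F$ the fundamental group of the complement of the other four. It is freely generated by standard loops $x_1,x_2,x_3$ around the first three punctures. Consider the curve surrounding the first and the second puncture and the curve surrounding the second and the third. The twists about these curves, or their inverses, are elements $\alpha,\beta\in\Pi$ that act on $F$ by the formulas
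\begin{align*}
\alpha(x_1)&=ux_1u^{-1},&\alpha(x_2)&=ux_2u^{-1},&\alpha(x_3)&=x_3,\\
\beta(x_1)&=x_1,&\beta(x_2)&=vx_2v^{-1},&\beta(x_3)&=vx_3v^{-1},
\end{align*}
where $u=x_1x_2$ and $v=x_2x_3$. The images of $\alpha$ and $\beta$ freely generate the pure mapping class group of the sphere with four punctures. So the Birman exact sequence (see \cite[Section 4.2]{FM}) gives
$$\Pi=F\rtimes\langle\alpha,\beta\rangle,\qquad\langle\alpha,\beta\rangle\cong F_2.$$
Here $x_i$ is identified, up to inversion, with the twist about a curve that surrounds the base point and the $i$-th puncture. Thus each of the five generators $x_1,x_2,x_3,\alpha,\beta$ is a Dehn twist or the inverse of one. Since $\alpha$ and $\beta$ act trivially on $H_1(F;\ZZ)$, these five generators form a basis of $H_1(\Pi;\ZZ)\cong\ZZ^5$.

\begin{lemma}\label{embed}
Suppose that $S$ contains a sphere with five holes $\Sigma$ none of whose boundary components bounds a disc. Then there is an embedding $\Pi\rightarrow\Mod(S)$ that sends each of the five generators to a Dehn twist or the inverse of one.
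\end{lemma}
\begin{proof}
The kernel $B$ of the natural map $\Mod(\Sigma)\rightarrow\Pi$ is generated by the five boundary twists. Filling any two holes of $\Sigma$ with discs gives a homomorphism from $\Mod(\Sigma)$ to the mapping class group $\ZZ^3$ of a pair of pants. Every nontrivial element of $B$ survives under one of these homomorphisms. So $B$ meets the commutator subgroup of $\Mod(\Sigma)$ trivially.

Lift the five generators of $\Pi$ to twists or inverse twists on $\Sigma$, and let $\widetilde\Pi$ be the group that they generate. A word in these lifts that lies in $B$ is trivial in $\Pi$. So all its exponent sums are zero, and it lies in the commutator subgroup. Hence $\widetilde\Pi\cap B=1$. Therefore $\widetilde\Pi\cong\Pi$, and $\widetilde\Pi$ embeds in $\Mod(S)$ by (M1).
\end{proof}

For $n\ge1$, we set
$$G_n=\langle x_1,x_2,x_3,\alpha,\beta^n\alpha\beta^{-n}\rangle=F\rtimes\langle\alpha,\beta^n\alpha\beta^{-n}\rangle\subset\Pi.$$
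Let $\varepsilon:\Pi\rightarrow\{\pm1\}$ send each $x_i$ to $-1$ and send $\alpha$ and $\beta$ to $1$. Given a character $\eta$ with values $\pm1$ and a ring $R$, we write $R_\eta$ for the corresponding module of rank one.

\begin{lemma}\label{jump}
Let $\kk$ be a field of characteristic different from $2$. Then $H^1(G_n;\kk_\varepsilon)$ has dimension one if $n=0$ in $\kk$, and is zero otherwise.
\end{lemma}
\begin{proof}
Since $H^0(F;\kk_\varepsilon)=0$, restriction identifies $H^1(G_n;\kk_\varepsilon)$ with the subspace of $H^1(F;\kk_\varepsilon)$ fixed by $\alpha$ and $\beta^n\alpha\beta^{-n}$. A cocycle $z$ on $F$ takes arbitrary values on $x_1,x_2,x_3$, and it is a coboundary if and only if these three values are equal. So
$$y_1=z(u)=z(x_1)-z(x_2)\quad\mbox{and}\quad y_2=z(v)=z(x_2)-z(x_3)$$
are coordinates on $H^1(F;\kk_\varepsilon)$. For $w\in F$ with $\varepsilon(w)=1$, one has $z(wx_iw^{-1})=z(x_i)+2z(w)$. Hence the class of $z\alpha$ has coordinates $(y_1,y_2+2y_1)$, and the class of $z\beta$ has coordinates $(y_1-2y_2,y_2)$.

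Thus the class of $z$ is fixed by $\alpha$ if and only if $y_1=0$. It is fixed by $\beta^n\alpha\beta^{-n}$ if and only if the class of $z\beta^n$ is fixed by $\alpha$, which means that $y_1-2ny_2=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of item \eqref{five} of Theorem \ref{main}]
Call an odd prime $p$ {\it exceptional} for a finitely generated group $G$ if
$$\dim H^1\big(G;(\mathbb{F}_p)_\eta\big)\not=\dim H^1(G;\QQ_\eta)$$
for some $\eta:G\rightarrow\{\pm1\}$. The set of exceptional primes depends only on the isomorphism class of $G$. There are finitely many characters $\eta$, and each group $H_1(G;\ZZ_\eta)$ is finitely generated. So this set is finite by the universal coefficient theorem. By Lemma \ref{jump}, every odd prime $p$ is exceptional for $G_p$. Hence each isomorphism class contains only finitely many of the groups $G_p$. By Lemma \ref{embed}, each $G_p$ is isomorphic to a subgroup of $\Mod(S)$ generated by five Dehn twists.
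\end{proof}

\begin{proof}[Proof of item \eqref{four} of Theorem \ref{main}]
By Lemma \ref{embed}, it is enough to consider $H=\langle x_1,x_3,\alpha,\beta\rangle\subset\Pi$. Let $\mu:\Pi\rightarrow\ZZ$ send $x_2$ to $1$ and the other four generators to $0$. We claim that $H=\Ker\mu$.

The group $\langle x_1,x_2\rangle$ is free on $x_1$ and $u$, with $\mu(x_1)=0$ and $\mu(u)=1$. So its intersection with $\Ker\mu$ is generated by the elements $u^jx_1u^{-j}=\alpha^j(x_1)$, $j\in\ZZ$, which belong to $H$. In particular, $x_2^jx_1x_2^{-j}\in H$ for all $j$. The same argument with $x_3$, $v$ and $\beta$ shows that $x_2^jx_3x_2^{-j}\in H$ for all $j$. These elements generate $F\cap\Ker\mu$. Since $\Ker\mu=(F\cap\Ker\mu)\rtimes\langle\alpha,\beta\rangle$, the claim follows.

The group $\Pi\cong F_3\rtimes F_2$ has a finite two-dimensional classifying space of Euler characteristic $(1-3)(1-2)=2$. So $H_j(H;\QQ)=0$ for $j\ge3$, while $H_0(H;\QQ)$ and $H_1(H;\QQ)$ are finite dimensional. If $H_2(H;\QQ)$ were finite dimensional as well, then the Wang exact sequence
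$$\cdots\rightarrow H_j(H;\QQ)\rightarrow H_j(H;\QQ)\rightarrow H_j(\Pi;\QQ)\rightarrow H_{j-1}(H;\QQ)\rightarrow\cdots$$
would give $\chi(\Pi)=0$. This contradiction completes the proof.
\end{proof}

\section{Application to normal closures and embeddings}

Theorem \ref{general} has a consequence that does not mention mapping classes. It also shows that the bound in that theorem cannot be lowered by more than one.

\begin{corollary}\label{curves}
Let $S$ be a closed surface of genus $g\ge2$. A multicurve all of whose curves lie in the normal closure of $k\ge1$ given elements of $\pi_1(S)$ has at most $3k$ curves. If $g>k$, then there is an example with $3k-1$ curves.
\end{corollary}
\begin{proof}
Let $q$ be the quotient map by the normal closure. The twists about the curves of the multicurve form a basis of a free abelian group, and this group lies in $\Mod(S,q)$ by \eqref{twistin}. So the bound follows from Theorem \ref{general}.

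For the example, take a subsurface of genus $k$ with one boundary circle $\delta$. Cut it along $k$ disjoint curves $c_1,\dots,c_k$ so as to get a sphere with $2k+1$ holes. Every loop in this holed sphere lies in the normal closure of $c_1,\dots,c_k$. A pants decomposition of it has $2k-2$ interior curves. Together with $c_1,\dots,c_k$ and $\delta$, they form a multicurve with $3k-1$ curves.
\end{proof}

Our last corollary shows that no fixed number of twists is enough to produce all mapping class groups as abstract subgroups, however large the surface is.

\begin{corollary}
If the mapping class group of a closed surface of genus $h\ge2$ is isomorphic to a subgroup of a group from $\sD_k$, then $k\ge h-1$.
\end{corollary}
\begin{proof}
This mapping class group contains $\ZZ^{3h-3}$, and so $3h-3\le3k$ by item \eqref{rank} of Theorem \ref{main}.
\end{proof}

On the other hand, this group is generated by $2h+1$ twists (see \cite[Section 4.4]{FM}). Hence the largest rank of an abelian subgroup of a group from $\sD_k$ grows linearly in $k$: for odd $k\ge5$ it lies between $\frac32(k-3)$ and $3k$. We do not know its exact value.

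\end{document}
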